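# A convergent canonical transformation to eliminate fast perturbations across all resonances

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider analytic Hamiltonians that are integrable up to a perturbation of size $\epsilon$, with any number of action-dependent frequencies. Orbit-averaging such a system produces small divisors. The known remedies treat one resonant region at a time, leave a remainder of finite order in $\epsilon$, or are multivalued in the angles. We construct one analytic, single-valued canonical transformation that covers all resonant and non-resonant regions, and whose series in $\epsilon$ converges. It leaves no remainder, and every harmonic of frequency $\nu$ in the new perturbation is bounded by $2\epsilon e^{-T|\nu|}$, where $T$ may be of order $\epsilon^{-1/2}$. We prove that this scale is optimal. The transformation yields symplectic integrators of arbitrary order whose time step may be almost as long as $\epsilon^{-1/2}$. They nearly conserve energy for exponentially long times, with no non-resonance condition on the frequencies or the step. We apply the results to coupled oscillators and to the planetary three-body problem.

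## 1. Introduction

Many planetary and satellite systems lie in or near mean motion resonances, and they evolve on timescales far longer than their orbital periods. Slow evolution is usually isolated by a canonical transformation that removes the fast angles (Hori 1966). Its generating function divides each harmonic of the perturbation by the frequency of that harmonic, so it is singular at every commensurability. Each resonance then needs its own variables and its own averaged Hamiltonian (Morbidelli 2002).

Deme & Kocsis (2021, hereafter DK) avoided the singularity with a generating function proportional to one of the angles, and proposed a long-step symplectic integrator based on it. Their construction is formal. It assumes a small detuning from a chosen resonance, and it is presented for an even number of degrees of freedom. It is also not periodic in the angles, so it contains secular terms and must be restarted at every step. Pinzari (2017) likewise avoids small divisors by giving up periodicity in one coordinate.

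Rigorous single-valued normal forms are of two kinds. Analytic ones have exponentially small remainders, but hold only where a prescribed set of resonances is active (Neishtadt 1984; Lochak 1992; Pöschel 1993; Biasco & Chierchia 2019). Near a single torus, the harmonics far from resonance can even be removed exactly (Koch 1999). Global ones use smooth cutoffs around the resonances and are not analytic (De Roeck & Huveneers 2015; Bernard et al. 2016). The closest result of this kind is due to Bambusi & Langella (2020). They retain frequencies below $\epsilon^\delta$, with $\delta<1/2$, up to a remainder of any fixed order in $\epsilon$.

Numerical methods face a related restriction. The theorems on exponentially long energy conservation require a step that resolves the orbital motion (Benettin & Giorgilli 1994; Hairer & Lubich 1997). Longer steps may resonate with the orbital frequencies (Wisdom & Holman 1992). Symplectic schemes with long steps have been developed for one fast frequency or several constant ones (Dobson et al. 2010; Chartier et al. 2014).

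Here we obtain a normal form that is global, analytic and convergent, and that reaches the limiting frequency scale $\epsilon^{1/2}$. The idea of damping harmonics by a continuous family of transformations comes from Treschev's continuous averaging (Treschev & Zubelevich 2010) and from the flow equations of quantum theory (Głazek & Wilson 1993; Wegner 1994). The multi-frequency versions of continuous averaging known to us refer to a fixed frequency vector (Pronin & Treschev 2000; Xue 2012; Treschev 2025). Our new ingredient is a damping rate that depends analytically on the actions, with estimates that are uniform as the frequency of any harmonic changes sign.

Sec. 2 gives the transformation, its optimality and the integrator. Sec. 3 treats coupled oscillators, Sec. 4 treats gravitational triples, and Sec. 5 discusses the limitations. The longer proofs are in the Appendices. The gravitational constant is set to unity.

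## 2. The general secular Hamiltonian across resonances

Consider

$$
\mathcal H=\mathcal H_0(J)+\epsilon\sum_{m\in\mathbb Z^n}\mathcal H_{1,m}(J,z)\,e^{im\cdot\theta}. \tag{1}
$$

Here $(J,\theta)$ are $n$ action-angle pairs, and $z=(x,y)$ collects any additional canonical pairs, such as eccentricity and inclination variables. We write

$$
X=(J,\theta,z),\qquad \omega=\partial\mathcal H_0/\partial J,\qquad \nu_m(J)=m\cdot\omega(J).
$$

The Poisson bracket has $[\theta_i,J_i]=[x_i,y_i]=1$, and $|\cdot|$ is the Euclidean norm.

Let $\mathcal D$ be any set of real points $(J,z)$. We say that a real point $X$ lies in $\mathcal D$ if its $(J,z)$ does. We assume that $\mathcal H$ is real for real arguments, and that $\mathcal H_0$ and the $\mathcal H_{1,m}$ are holomorphic on the union of the complex neighborhoods

$$
|J-\bar J|<\rho,\qquad |z-\bar z|<\zeta,\qquad (\bar J,\bar z)\in\mathcal D.
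$$

On each neighborhood we require

$$
\left\|\frac{\partial\omega}{\partial J}\right\|_{\rm op}\le M,\qquad
\sum_m e^{2\sigma|m|}\sup|\mathcal H_{1,m}|\le1 \tag{2}
$$

for some $\sigma>0$. Every Hamiltonian of this form that is analytic near a compact $\mathcal D$ satisfies these conditions, after a constant rescaling of $\epsilon$. We assume no non-resonance, convexity or non-degeneracy.

Choose an averaging time $T>0$ and define

$$
r=\min\left(\rho,\frac{\sigma}{4MT}\right),\qquad
b=\frac1{\sigma r}+\frac1{\zeta^2},\qquad
\mu=400\,\epsilon bT. \tag{3}
$$

Terms containing $\zeta$ are omitted if $z$ is absent. Our only smallness assumption is $\mu\le1/2$. Since $\mu=\mathcal O(\epsilon T+M\epsilon T^2)$, it allows $T$ of order $\epsilon^{-1/2}$ in general, and of order $\epsilon^{-1}$ if the frequencies are constant. Displacements in phase space are measured by

$$
\|\delta X\|=\max\left(\frac{|\delta J|}{r},\frac{|\delta\theta|}{\sigma},\frac{|\delta z|}{\zeta}\right). \tag{4}
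$$

### 2.1 The transformation

Set $g_0=0$ and define

$$
g_m=\tanh\left(\frac{2T\nu_m}{\sigma|m|}\right)\quad(m\ne0),\qquad \gamma_m=\nu_mg_m. \tag{5}
$$

We deform the Hamiltonian through a family $\mathcal H_0+Z(s)$, $0\le s\le T$, with $Z(0)=\mathcal H-\mathcal H_0$. The generating function is

$$
W(s)=-i\sum_m g_mZ_m(s)\,e^{im\cdot\theta}, \tag{6}
$$

and the variables evolve by

$$
\frac{dX}{ds}=-[X,W(s)]. \tag{7}
$$

The old variables are $X=X(0)$ and the new ones are $X'=X(T)$. We write $X=\Phi(X')$. The value of $\mathcal H_0+Z(s)$ is constant along Eq. (7) provided that

$$
\frac{\partial Z_m}{\partial s}=-\gamma_mZ_m+[Z,W]_m. \tag{8}
$$

Substituting $Z=\sum_{k\ge1}\epsilon^kZ^{(k)}$, and similarly for $W$, gives

$$
\begin{aligned}
Z^{(1)}_m(s)&=e^{-s\gamma_m}\mathcal H_{1,m},\\
Z^{(k)}_m(s)&=\int_0^s e^{-(s-s')\gamma_m}\sum_{j=1}^{k-1}\big[Z^{(j)},W^{(k-j)}\big]_m(s')\,ds'.
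\end{aligned} \tag{9}
$$

Our main result, proved in Appendix A, is that **if $\mu\le1/2$, then the following hold.**

**(i)** The series for $Z$, $\Phi$ and $\Phi^{-1}$ in powers of $\epsilon$ converge. The maps $\Phi^{\pm1}$ are real-analytic, canonical and single-valued on a neighborhood of $\mathcal D$, for all angles. The new Hamiltonian is exactly

$$
\mathcal H'=\mathcal H\circ\Phi=\mathcal H_0+Z(T). \tag{10}
$$

**(ii)** At every point of $\mathcal D$,

$$
\sum_m|Z_m(T)|\exp\left(\frac{\sigma|m|}{2}+T\,|m\cdot\omega(J)|\right)\le2\epsilon. \tag{11}
$$

Every partial sum in $\epsilon$ obeys the same bound. The terms beyond order $\epsilon^p$ obey it with right-hand side $2\epsilon\mu^p$.

**(iii)** The transformation is close to the identity:

$$
\|X-X'\|\le\frac{\mu}{50},\qquad |J-J'|\le\frac{8\epsilon T}{\sigma}. \tag{12}
$$

The numerical constants do not depend on the number of degrees of freedom.

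To first order, $\Phi$ is the Lie transformation generated by

$$
\epsilon\sum_{m\ne0}\frac{1-e^{-T\gamma_m}}{i\nu_m}\,\mathcal H_{1,m}\,e^{im\cdot\theta}. \tag{13}
$$

Far from resonance this is the classical generating function. At resonance the numerator has a double zero, so the corresponding term vanishes.

Eq. (11) gives resonant normal forms for all resonances simultaneously. Let $\mathcal R$ be any set of harmonics. Wherever $|\nu_m|\ge\delta$ for all $m\notin\mathcal R$ with $|m|\le N$, it implies

$$
\sum_{m\notin\mathcal R}|Z_m(T)|\le2\epsilon\exp\left[-\min\left(\frac{\sigma N}{2},T\delta\right)\right]. \tag{14}
$$

For $T\sim\epsilon^{-1/2}$, the exponent has the same order as in the local theory of Pöschel (1993). Here the same coordinates serve for every $\mathcal R$, $N$ and $\delta$.

### 2.2 Optimality of the averaging time

We now show that no other single-valued transformation allows a larger order of $T$. Take $n=1$. Let $\Phi$ be any area-preserving embedding of an annulus that maps the circles $J'=\mathrm{const.}$ to loops around the cylinder. Suppose that the new harmonics satisfy

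$$
\sum_{m\ne0}|Z_m(J')|\,e^{T|\nu_m(J')|}\le C_0\epsilon. \tag{15}
$$

Then $\mathcal H$ varies by at most $2C_0\epsilon e^{-T|\omega(J')|}$ along each such loop. The two examples below satisfy Eq. (2) up to a constant rescaling of $\epsilon$.

First take the pendulum $\mathcal H=MJ^2/2+\epsilon\cos\theta$, and let the image of $\Phi$ contain the region $\mathcal H\le0$. Its area is

$$
2\sqrt{\frac{2\epsilon}{M}}\int_{\pi/2}^{3\pi/2}\sqrt{|\cos\theta|}\,d\theta>4\sqrt{\frac{2\epsilon}{M}}.
$$

The right-hand side is the area of the strip $|J'|<\pi^{-1}\sqrt{2\epsilon/M}$. Hence some circle outside this strip maps to a loop that meets $\mathcal H\le0$. The loop also crosses $\theta=0$, where $\mathcal H\ge\epsilon$. Thus $\mathcal H$ varies by at least $\epsilon$ along it, and

$$
T\le\frac{\pi\ln(2C_0)}{\sqrt{2M\epsilon}}. \tag{16}
$$

Next take $\mathcal H=\omega J+\epsilon\cos\theta$ with $\omega=\epsilon/(2\rho)$, and let $\Phi$ map $J'=0$ into $|J|\le\rho$. On this loop $\mathcal H\ge\epsilon/2$ at $\theta=0$, and $\mathcal H\le-\epsilon/2$ at $\theta=\pi$. Therefore

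$$
T\le\frac{2\rho\ln(2C_0)}{\epsilon}. \tag{17}
$$

Both scalings permitted by $\mu\le1/2$ are thus optimal up to constants. In particular, the slow harmonics left in Eq. (10) cannot in general be removed by a single-valued transformation.

The pendulum also limits the time step $\propto1/\epsilon$ proposed by DK. Their first-order solution, started at exact resonance, is $J=\epsilon t\sin\theta_0$. Energy conservation requires $|J|\le2\sqrt{\epsilon/M}$. When the frequencies depend on the actions, that solution therefore fails for $t\gg(M\epsilon)^{-1/2}$.

### 2.3 A symplectic integrator with long steps

Fix $p\ge1$ and truncate the new Hamiltonian:

$$
K=\mathcal H_0+\sum_{k=1}^p\epsilon^kZ^{(k)}(T),\qquad f=[X,K].
$$

We integrate $K$ with the Gauss–Legendre method of any even order $q$:

$$
Y_i=X'+h\sum_lA_{il}f(Y_l),\qquad \Psi_h(X')=X'+h\sum_i\beta_if(Y_i). \tag{18}
$$

This method is symplectic for every Hamiltonian, and its weights $\beta_i$ are positive and sum to one (Hairer et al. 2006, Secs. II.1 and VI.4). The case $q=2$ is the implicit midpoint rule. The stages are found by fixed-point iteration from $Y_i=X'$.

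The algorithm is

$$
X_0'=\Phi^{-1}(X_0),\qquad X'_{j+1}=\Psi_h(X'_j),\qquad X_j=\Phi(X'_j).
$$

As with the symplectic correctors of Wisdom et al. (1996), the transformation is needed only at input and output.

Put $\alpha=\max(1,\max_i\sum_l|A_{il}|)$. Appendix B proves that **if $\mu\le1/2$ and $0<h\le T/(32\alpha)$, then, as long as the $X'_j$ stay in $\mathcal D$,**

$$
|\mathcal H(X_j)-\mathcal H(X_0)|\le\epsilon\left[4\mu^p+C\left(\frac hT\right)^q+12\,j\,2^{-T/(16\alpha h)}\right]. \tag{19}
$$

The deviation from the exact transformed orbit $X'(t)$ satisfies

$$
\|X'_j-X'(jh)\|\le C\mu\left[\mu^p+\left(\frac hT\right)^q\right]\left(e^{jh/T}-1\right), \tag{20}
$$

while the right-hand side is at most $1/20$. In both estimates $C$ depends only on $q$.

For example, fix $0<\delta<1/4$ and take $T=\epsilon^{-1/2+\delta}$ and $h=\epsilon^{-1/2+2\delta}$. The energy error is then $\mathcal O(\epsilon^{1+2p\delta}+\epsilon^{1+q\delta})$ for $\exp(c\epsilon^{-\delta})$ steps, with $c>0$. No condition involves $h\omega$, so the step may be an exact multiple of an orbital period. Chaotic orbits and orbits that pass between resonances are included.

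## 3. Secular dynamics of coupled oscillators: an exactly solvable model

The toy model of DK can be written as

$$
\mathcal H=\omega_2(J_1+J_2)+J_1(\nu+\epsilon\sin\theta), \tag{21}
$$

where $\theta=\theta_1-\theta_2$ and $\nu=\omega_1-\omega_2$. We allow any real detuning $\nu$.

The flow preserves this form, with $\nu$ and $\epsilon$ replaced by functions $D(s)$ and $B(s)$. Indeed, Eq. (6) gives $W=-gBJ_1\cos\theta$, where $g=\tanh(\sqrt2\,T\nu/\sigma)$. Eq. (8) becomes

$$
\frac{dD}{ds}=-gB^2,\qquad \frac{dB}{ds}=-gDB. \tag{22}
$$

The quantity $D^2-B^2=\nu^2-\epsilon^2\equiv\Omega^2$ is conserved. The solution is

$$
B=\frac{\epsilon}{Q},\qquad
D=\frac{\nu\cosh(g\Omega s)+\Omega\sinh(g\Omega s)}{Q},\qquad
Q=\cosh(g\Omega s)+\frac{\nu}{\Omega}\sinh(g\Omega s). \tag{23}
$$

To second order,

$$
B(T)=\epsilon e^{-g\nu T}+\mathcal O(\epsilon^3),\qquad
D(T)=\nu-\epsilon^2\,\frac{1-e^{-2g\nu T}}{2\nu}+\mathcal O(\epsilon^4). \tag{24}
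$$

For $|\nu|>\epsilon$, the limit $T\to\infty$ gives the classical normal form, with $B=0$ and $D=\nu\sqrt{1-\epsilon^2/\nu^2}$. Its series in $\epsilon$ diverges when $\epsilon>|\nu|$.

At finite $T$ this obstruction disappears. Since $g\nu\ge0$ and $|g|\le1$, the series for $D-\nu$ and $B$ are majorized term by term by the solution of

$$
\frac{d\hat D}{ds}=\hat B^2,\qquad \frac{d\hat B}{ds}=\hat D\hat B,\qquad \hat D(0)=0,\quad \hat B(0)=\epsilon.
$$

This solution is $\hat D=\epsilon\tan\epsilon s$, $\hat B=\epsilon\sec\epsilon s$. The new Hamiltonian therefore has a convergent series whenever $\epsilon T<\pi/2$, for every detuning.

## 4. Secular dynamics of planetary triples

Consider a star of unit mass and two planets of masses $\epsilon\kappa_1$ and $\epsilon\kappa_2$. In canonical heliocentric variables (Laskar & Robutel 1995), with the momenta and energy divided by $\epsilon$,

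$$
\mathcal H=-\sum_{i=1}^2\frac{\kappa_i^3}{2(1+\epsilon\kappa_i)J_i^2}
+\epsilon\left(\mathbf p_1\cdot\mathbf p_2-\frac{\kappa_1\kappa_2}{|\mathbf r_1-\mathbf r_2|}\right). \tag{25}
$$

Here $J_i=\kappa_i\sqrt{a_i/(1+\epsilon\kappa_i)}$, where $a_i$ are the semi-major axes. The angles are the mean longitudes $\lambda_i$, and $z$ contains the Poincaré eccentricity and inclination variables. The factors $1+\epsilon\kappa_i$ are treated as fixed parameters in the expansion.

Let $\mathcal D$ be any compact set of pairs of non-intersecting ellipses, with eccentricities below one and inclinations below $\pi$. The Hamiltonian is analytic near this set, uniformly for small $\epsilon$. All results of Secs. 2.1 and 2.3 therefore apply. They need no expansion in eccentricity, inclination or $a_1/a_2$, and they apply equally to more planets, including those in Laplace resonances.

As an illustration, the 1:2 term studied by DK has the form $\epsilon F\cos\phi$, where $\phi=2\lambda_2-\lambda_1-\varpi_1$ and $\varpi_1$ is the inner longitude of pericenter. Its first-order contributions to the new Hamiltonian and to Eq. (13) are

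$$
\epsilon Fe^{-T\gamma}\cos\phi
\qquad\text{and}\qquad
\epsilon F\,\frac{1-e^{-T\gamma}}{\nu}\sin\phi, \tag{26}
$$

where $\nu=2\omega_2-\omega_1$ and $\gamma=\nu\tanh[2T\nu/(\sqrt5\sigma)]$. The term is retained in full at resonance and fades analytically away from it. The same equations of motion therefore hold on both sides of the separatrix.

The numerical orbits also have stable semi-major axes. Suppose that $\mu\le1/2$, $T\ge(32\alpha)^2$ and $1\le h\le\sqrt T$. Appendix C shows that

$$
|a_i(X_j)-a_i(X_0)|\le CT^{-1/2}\qquad\text{for}\qquad jh\le e^{c\sqrt T}, \tag{27}
$$

as long as the $X'_j$ stay in $\mathcal D$. The positive constants $c$ and $C$ are independent of $\epsilon$, $T$ and $h$.

For $T\sim\epsilon^{-1/2}$, this gives variations $\mathcal O(\epsilon^{1/4})$ over times $\exp(c\epsilon^{-1/4})$. These are the classical two-frequency Nekhoroshev exponents for the exact motion (Pöschel 1993; Niederman 1996). Here they hold for an integrator whose step spans of order $\epsilon^{-1/4}$ orbital periods.

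## 5. Discussion

We have shown that the fast part of an analytic perturbation can be suppressed by one convergent canonical transformation, uniformly across all resonances. Convergence is possible because the slow harmonics, and exponentially small parts of the fast ones, remain in the Hamiltonian. The new system is exactly equivalent to the old one and need not be integrable. It can be integrated with steps set by $T$ instead of the orbital period.

There are three main limitations. First, the constants are conservative, and we have not tested the integrator numerically. For a perturbation with finitely many harmonics, the number of terms in $K$ is independent of $h$ and $T$, but it grows quickly with $p$. Second, the estimates stop when an orbit leaves $\mathcal D$, so close encounters are not covered. Third, Sec. 2.2 proves optimality of the scale $T$ in Eq. (11). It does not give the best constant, or a bound on the step of every conceivable integrator.

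## Appendix A. Convergence of the transformation

Fix a real base point $\bar X$ in $\mathcal D$, and denote values there by a bar. For $0<a\le1$, let $P_a$ be the complex set $|J-\bar J|<ar$, $|z-\bar z|<a\zeta$. The base point enters only the estimates, and not Eqs. (5)–(9). The functions obtained around different base points therefore agree on overlaps.

### A.1 The damping rates

For $m\ne0$, put $u=2T\nu_m/(\sigma|m|)$. On $P_1$,

$$
|u-\bar u|\le2TMr/\sigma\le1/2.
$$

Since $\bar u$ is real, $\operatorname{Re}e^{2u}>0$. Thus $g_m$ is holomorphic and $|g_m|\le1$. If $u_1=\operatorname{Re}u\ge0$, then

$$
|u\tanh u-u|^2=\frac{4|u|^2}{|e^{2u}+1|^2}\le\frac{4u_1^2+1}{e^{4u_1}+1}\le1.
$$

As $u\tanh u$ is even, we obtain $\operatorname{Re}(u\tanh u)\ge|u_1|-1\ge|\bar u|-3/2$ for either sign of $u_1$. Multiplying by $\sigma|m|/(2T)$ gives

$$
\operatorname{Re}\gamma_m\ge|\bar\nu_m|-\sigma|m|/T\qquad\text{on }P_1. \tag{A1}
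$$

This also holds for $m=0$.

### A.2 Norms and brackets

For $0\le s\le T$, define

$$
w_m(a,s)=\exp\left[\left(a+1-\frac sT\right)\sigma|m|+s|\bar\nu_m|\right],\qquad
|F|_{a,s}=\sum_mw_m(a,s)\sup_{P_a}|F_m|. \tag{A2}
$$

The triangle inequality gives $w_{m+m'}\le w_mw_{m'}$. By Eq. (A1),

$$
|e^{-(s-s')\gamma_m}|\,w_m(a,s)\le w_m(a,s')\qquad(s'\le s). \tag{A3}
$$

Also, $|W^{(k)}|_{a,s}\le|Z^{(k)}|_{a,s}$, because $|g_m|\le1$.

The bracket of $F_me^{im\cdot\theta}$ and $G_{m'}e^{im'\cdot\theta}$ is the harmonic $m+m'$ with coefficient

$$
iF_m\,m\cdot\partial_JG_{m'}-iG_{m'}\,m'\cdot\partial_JF_m+[F_m,G_{m'}]_z,
$$

where the last bracket involves only $z$. Cauchy's inequality bounds the $J$ and $z$ gradients on $P_a$ by the supremum on $P_{a+\delta}$, divided by $\delta r$ and $\delta\zeta$ respectively. Furthermore, $|m|\le e^{\delta\sigma|m|}/(e\delta\sigma)$. Summing over $m,m'$ and using $2/e<1$, we find

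$$
\big|[F,G]\big|_{a,s}\le\frac{b}{\delta\delta'}\,|F|_{a+\delta,s}\,|G|_{a+\delta',s}, \tag{A4}
$$

whenever $0<\delta,\delta'\le1-a$.

### A.3 Bounds to all orders

We use the shrinking-domain argument of Nagumo (1942). Define

$$
d_1=1,\qquad d_k=3e^2\sum_{j=1}^{k-1}d_jd_{k-j}.
$$

We claim that, for $0<a<1$,

$$
|Z^{(k)}(s)|_{a,s}\le\frac{d_k}{2k-1}\left(\frac{bs}{(1-a)^2}\right)^{k-1}. \tag{A5}
$$

For $k=1$, Eqs. (2) and (A3) give the bound $1$, which holds also at $a=1$.

Assume the claim for all $j<k$, and choose $\delta_j=(1-a)/(2j-1)$. Since $(1+1/l)^l\le e$,

$$
\frac{|Z^{(j)}(s)|_{a+\delta_j,s}}{\delta_j}\le\frac{e\,d_j(bs)^{j-1}}{(1-a)^{2j-1}}.
$$

Applying Eqs. (A3) and (A4) to Eq. (9) gives

$$
|Z^{(k)}(s)|_{a,s}\le\frac{e^2\sum_jd_jd_{k-j}}{(1-a)^{2k-2}}\int_0^sb\,(bs')^{k-2}ds'
=\frac{d_k}{3(k-1)}\left(\frac{bs}{(1-a)^2}\right)^{k-1}.
$$

This proves Eq. (A5), because $3(k-1)\ge2k-1$ for $k\ge2$.

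The numbers $d_k/(3e^2)^{k-1}$ are the Catalan numbers, so $d_k\le(12e^2)^{k-1}$. Taking $a=1/2$ and using $48e^2<400$ yields

$$
|\epsilon^kZ^{(k)}(s)|_{1/2,s}\le\epsilon\mu^{k-1}. \tag{A6}
$$

Summing at $s=T$ proves statement (ii).

On $P_1$, the rates $\gamma_m$ grow at most linearly in $|m|$. Together with Eq. (A4), this shows that the sums on the right of Eq. (8) converge uniformly in $s$ in each norm with $a<1/2$. Thus $Z$ is continuously differentiable in $s$ and solves Eq. (8).

### A.4 The change of variables

By Eq. (A6), $|W(s)|\le2\epsilon$ on the complex ball $\|X-\bar X\|<1/2$. On the ball of radius $1/4$, Cauchy's inequality gives

$$
|\partial_\theta W|\le\frac{8\epsilon}{\sigma},\qquad
\big\|[X,W]\big\|\le8\epsilon b=\frac{\mu}{50T}. \tag{A7}
$$

Solutions of Eq. (7) that start in the ball of radius $1/8$ therefore exist across $0\le s\le T$ in either direction. They satisfy Eq. (12), which is statement (iii).

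The flow is Hamiltonian, so it is canonical. It is single-valued because $W$ is periodic in $\theta$, and real because $g_{-m}=-g_m$. Eq. (8) makes $\mathcal H_0+Z(s)$ constant along it, which proves Eq. (10).

The same argument applies to complex $\epsilon$. The strict inequality $48e^2<400$ allows a disk slightly larger than $400|\epsilon|bT\le1/2$. The maps $\Phi^{\pm1}$ are holomorphic in $\epsilon$ on that disk, which completes statement (i).

## Appendix B. Error bounds for the integrator

We omit the primes on the variables. The argument is a backward error analysis (Benettin & Giorgilli 1994), using finite differences of iterates as in Gelfreich & Vieiro (2024). The additional input is that Eq. (A6) controls the motion for complex times of order $T$.

### B.1 Complex steps

Let $\bar V=(0,\bar\omega,0)$, and define the convex complex sets

$$
\mathcal T_a=\{\bar X+t\bar V+\xi:\ |t|<T,\ \|\xi\|<a\}.
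$$

On $\mathcal T_{1/2}$ we have $|e^{im\cdot\theta}|\le w_m(1/2,T)$, so $|K-\mathcal H_0|\le2\epsilon$. As in Eq. (A7), on $\mathcal T_{1/4}$,

$$
\|f-\bar V\|\le\frac{\mu}{50T}+\frac{M|J-\bar J|}{\sigma}\le\frac1{10T}. \tag{B1}
$$

By Cauchy's inequality, $f$ has Lipschitz constant at most $1/T$ on $\mathcal T_{1/8}$. These bounds also hold for the vector field of $\mathcal H'$.

Put $\tau=T/(4\alpha)$. Starting at $\bar X$, take any sequence of complex steps whose absolute values sum to at most $\tau$. For a step $h$ from a point $X$, the stage iteration preserves the set where each stage has the form

$$
X+t\bar V+\xi,\qquad |t|\le\alpha|h|,\qquad \|\xi\|\le\frac{\alpha|h|}{10T}.
$$

It contracts this set by a factor at most $\alpha|h|/T\le1/4$. By induction on the steps, all stages and endpoints exist and depend holomorphically on the step sizes. Relative to $\bar X$, they have $|t|\le T/4$ and $\|\xi\|\le1/40$.

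At these points, Cauchy's inequality in $\theta$ and in $t$ gives

$$
|\partial_\theta K|\le8\epsilon/\sigma,\qquad |\bar\omega\cdot\partial_\theta K|\le4\epsilon/T.
$$

The difference $J-\bar J$ is a linear combination of stage values of $\partial_\theta K$. The absolute values of its coefficients sum to at most $T/4$. Hence $|J-\bar J|\le2\epsilon T/\sigma$ and $|\bar\omega\cdot(J-\bar J)|\le\epsilon$. The quadratic Taylor remainder of $\mathcal H_0$ is at most $Mr|J-\bar J|/2\le\epsilon/4$. Consequently, at every stage and endpoint,

$$
|K-K(\bar X)|\le6\epsilon. \tag{B2}
$$

### B.2 A formal invariant

Define

$$
G_h(X)=\sum_i\beta_iK(Y_i),\qquad U_hF=F\circ\Psi_h,\qquad \Delta_h=U_h-1.
$$

Regard $h$ as a coordinate with conjugate momentum $P$. One unit step of the method for the Hamiltonian $hK(X)$ is the canonical map

$$
(X,h,P)\mapsto(\Psi_h(X),\,h,\,P-G_h(X)).
$$

The new $X$ and the new $P$ have zero Poisson bracket. With $\hat L_GF=[F,G]$, this says that

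$$
\partial_hU_h=\hat L_{G_h}U_h. \tag{B3}
$$

The method has order $q$, also for the system augmented by $\dot P=-K(X)$. Since the exact flow conserves $K$,

$$
G_h-K=\mathcal O(h^q),\qquad \Delta_hK=\mathcal O(h^{q+1}). \tag{B4}
$$

For a formal series $S(h)=\mathcal O(h)$, Duhamel's formula gives

$$
\partial_he^{\hat L_S}=\hat L_\Gamma e^{\hat L_S},\qquad
\Gamma=\frac{e^{\hat L_S}-1}{\hat L_S}\,\partial_hS.
$$

The equation $\Gamma=G_h$ determines $S$ order by order. Eq. (B3) then implies $e^{\hat L_S}=U_h$. Therefore, as formal series,

$$
\Delta_hS=0,\qquad
\partial_hS=\frac{\ln(1+\Delta_h)}{\Delta_h}\,G_h=\sum_{k\ge0}\frac{(-\Delta_h)^kG_h}{k+1}. \tag{B5}
$$

### B.3 Energy conservation

For the actual step size, choose $N\ge0$ by $N+2=\lfloor\tau/(4h)\rfloor$. Keeping $N$ fixed, define

$$
\widetilde K_h=\frac1h\int_0^h\sum_{k=0}^N\frac{(-\Delta_\eta)^kG_\eta}{k+1}\,d\eta. \tag{B6}
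$$

This function does not depend on the base point.

Let $F_0=G_\eta-K$ and $F_k=\Delta_\eta^kG_\eta$ for $k\ge1$, all evaluated at $\bar X$. Each $F_k$ involves $k+1$ steps. It is thus holomorphic for $|\eta|<\tau/(k+1)$, where Eq. (B2) bounds it by $6\epsilon2^k$. By Eq. (B4), it vanishes to order $k+q$ at $\eta=0$. For $k\le N$ and $0\le\eta\le h$, the Schwarz lemma gives

$$
|F_k|\le6\epsilon\,2^k\left(\frac{(k+1)\eta}{\tau}\right)^{k+q}
\le6\epsilon\,2^{-k}(k+1)^q\left(\frac h\tau\right)^q.
$$

Summing over $k$, we find throughout $\mathcal D$ that

$$
|\widetilde K_h-K|\le C\epsilon(h/T)^q. \tag{B7}
$$

Next consider $R(\eta)=\widetilde K_\eta(\Psi_\eta(\bar X))-\widetilde K_\eta(\bar X)$. It involves at most $N+2$ steps. It is holomorphic for $|\eta|<\tau/(N+2)$, and bounded there by $6\epsilon2^{N+2}$.

The Taylor series of $\widetilde K_\eta$ differs from $S/\eta$ by $\mathcal O(\eta^{N+1})$. Eq. (B5) therefore gives $R=\mathcal O(\eta^{N+2})$. The Schwarz lemma now yields

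$$
|R(h)|\le6\epsilon\left(\frac{2(N+2)h}{\tau}\right)^{N+2}\le12\epsilon\,2^{-T/(16\alpha h)}. \tag{B8}
$$

Take each iterate in turn as the base point, and sum Eq. (B8). At the two ends, use Eq. (B7) and $|\mathcal H'-K|\le2\epsilon\mu^p$. This proves Eq. (19).

### B.4 Trajectory error

For complex $|h|\le\tau$, both the numerical stages and the exact orbit of $K$ from $\bar X$ have $|J-\bar J|\le r\mu/200$. By Eq. (B1), both endpoints are within $\mu/100$ of $\bar X+h\bar V$. Their difference vanishes to order $q+1$, so it is at most $\mu(|h|/\tau)^{q+1}$.

The vector fields of $K$ and $\mathcal H'$ differ by at most $\mu^{p+1}/(50T)$. Gronwall's inequality then shows that the global error $E_j$ obeys

$$
E_{j+1}\le e^{h/T}E_j+C\mu\,\frac hT\left[\mu^p+\left(\frac hT\right)^q\right].
$$

This is valid while $E_j\le1/20$, since the orbits being compared then stay in the set $\mathcal T_{1/8}$ based at $X_j$. Iterating from $E_0=0$ gives Eq. (20).

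## Appendix C. Stability of the computed semi-major axes

We adapt the periodic-frequency argument of Lochak (1992). Eq. (A6) makes any further normalization unnecessary. Let $J^{(j)}$ be the transformed actions after $j$ steps, and put $\omega^0=\omega(J^{(0)})$.

Dirichlet's approximation theorem provides integers $k$ and $1\le\ell\le\sqrt T$ with $|\ell\omega_2^0/\omega_1^0-k|\le T^{-1/2}$. Define

$$
\omega_*=\omega_1^0\,(1,k/\ell),\qquad \eta=\frac1{\ell\sqrt T}.
$$

Then $|\omega_*-\omega^0|\le C\eta$. Also $\eta\ge1/T\ge c\sqrt\epsilon$, because $\mu\le1/2$ and $M>0$.

Assume inductively that $|J^{(l)}-J^{(0)}|\le\Lambda\eta$ for all $l<j$, with $\Lambda$ to be chosen. Take the $l$th iterate as base point, and put $\chi_m=T|\bar\nu_m|+\sigma|m|/2$. Since $|\bar\omega-\omega_*|\le C_\Lambda\eta$ and $\eta T\ge1$,

$$
|m\cdot\omega_*|\le C_\Lambda\eta\,\chi_m.
$$

A nonzero $m\cdot\omega_*$ has absolute value at least $\omega_1^0/\ell$. For such $m$, it follows that $\chi_m\ge c_\Lambda\sqrt T$.

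We also have $|m\cdot\omega_*|\le C\chi_m$, with $C$ independent of $\Lambda$. The stages are real and lie in $P_{1/2}$, so Eq. (A6) gives, at each stage,

$$
|\omega_*\cdot\partial_\theta K|\le C\epsilon\sup_{\chi\ge c_\Lambda\sqrt T}\chi e^{-\chi}\le C\epsilon\,e^{-c_\Lambda\sqrt T/2}. \tag{C1}
$$

Put $\delta J=J^{(j)}-J^{(0)}$. Suppose that $jh\le e^{c\sqrt T}$, where $c\le\min[c_\Lambda/2,\ (\ln2)/(16\alpha)]$. Summing Eq. (C1) over the steps gives $|\omega_*\cdot\delta J|\le C\epsilon$. Since $1\le h\le\sqrt T$, Eqs. (11) and (19) show that the change $\delta\mathcal H_0$ is also at most $C\epsilon$ in absolute value.

The Keplerian $\mathcal H_0$ is uniformly strictly concave on compact convex sets of positive actions. Therefore

$$
|\delta J|^2\le C\,|\delta\mathcal H_0-\omega^0\cdot\delta J|\le C_1\left(\eta^2+\eta|\delta J|\right),
$$

with $C_1$ independent of $\Lambda$. Choosing $\Lambda=C_1+1$ closes the induction.

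Finally, $\eta\le T^{-1/2}$, and by Eq. (12) the return to the original variables changes the actions by $\mathcal O(\epsilon T)=\mathcal O(1/T)$. This proves Eq. (27).
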